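\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}
\begin{document}
\title{General shape invariant scalar and magnetic fields for a spin
$\frac12$ particle with scalar superpotential $kf(z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all shape invariant superpotentials $kf(z)+\bv_k(z)\cdot\bs$ for
a spin $\frac12$ particle on a line, with no ansatz for the vector part.
The general solution contains two constant antisymmetric matrices, and the
previously classified solutions are those in which both vanish. The new
ones describe magnetic fields that wind along the line, and their energy
levels can contain a term $\lambda^2/(k^2+\tau^2)$. For $f=\tanh z$ the
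whole spectrum is obtained.
\end{abstract}

\section{Introduction}

Supersymmetric quantum mechanics goes back to Nicolai \cite{Nic} and Witten
\cite{Wit} and is now a standard source of exact solutions \cite{Coop}. Its
main tool is shape invariance \cite{Gen}. When a Hamiltonian and its
partner differ only by a change of parameters and an additive constant, the
energy levels are found by summing these constants. For a spinless particle
the additive shape invariant superpotentials with no explicit dependence on
$\hbar$ have been listed completely \cite{BGM}.

Less is known when the particle has spin. Fukui \cite{Fuk} studied
$2\times2$ superpotentials linear in the variable parameter. Tkachuk and Roy
\cite{TR} wrote down the shape invariance conditions for a spin $\frac12$
particle in a scalar potential and a magnetic field. They took the scalar
superpotential in the form $kf(z)$, found a solution for $f=\tanh z$, and
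asked for others. The widest classification known to us is that of Nikitin
and Karadzhov \cite{NK1,NK2}; see also \cite{Kar} and the review
\cite{Nik}. It assumes that the matrix superpotential has the form
\begin{equation}\label{NK}
kQ_1(z)+Q_0(z)+Q_{-1}(z)/k
\end{equation}
and gives 17 families of size $2\times2$. Nine of them have $Q_{-1}\ne0$,
and in all nine the scalar part is proportional to $k$.

Here we keep the scalar part $kf(z)$, leave the vector part completely
free, and solve the shape invariance conditions in general. This yields new
exactly solvable Hamiltonians outside the class (\ref{NK}) and shows that
there are no further ones. In many of them the spin is rotated at each step
of the chain. Conjugation by a constant matrix has also been used to close
the matrix dressing chain periodically \cite{AV}, and a uniformly rotating
field was treated by supersymmetry in \cite{TR0}.

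Section 2 sets up the Hamiltonians and the shape invariance conditions. In
section 3 we construct the solutions, prove that the list is complete and
give examples. Section 4 determines the spectrum for $f=\tanh z$, and
section 5 contains the conclusions.

\section{Supersymmetric description of a spin $\frac12$ particle on a line}

Following \cite{TR} we introduce the operators
\begin{equation}
A^\pm_k=\mp\frac{d}{dz}+kf(z)+\bv_k(z)\cdot\bs ,
\end{equation}
where $f$ and $\bv_k$ are real and smooth and $\bs$ denotes the Pauli
matrices. (The vector ${\bf V}$ of \cite{TR} is $2\bv_k$.) The partner
Hamiltonians are
\begin{gather}
H_\pm(k)=A_k^\mp A_k^\pm=-\frac{d^2}{dz^2}+V_\pm+{\bf B}_\pm\cdot\bs,\\
V_\pm=k^2f^2\pm kf'+|\bv_k|^2,\qquad {\bf B}_\pm=2kf\bv_k\pm\bv_k' .
\end{gather}
We normalise $f$ so that the parameter changes by one unit per step. Shape
invariance then means $H_+(k)=H_-(k-1)+\epsilon_k$ with constant
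$\epsilon_k$. Writing $f=u'/u$ with $u>0$, we obtain the conditions
\begin{gather}
(2k-1)\,u''/u+|\bv_k|^2-|\bv_{k-1}|^2=\epsilon_k, \label{Scal}\\
2kf\bv_k+\bv_k'=2(k-1)f\bv_{k-1}-\bv_{k-1}'. \label{Mag}
\end{gather}
They are required along an infinite chain $k=k_0+1,k_0+2,\dots$ with
$k_0>0$. Any other parameters, and the rule by which they change, are
contained in the sequence $\bv_k$. The same is true of a constant spin
rotation at each step.

Where $f\neq0$ we may use $t=\ln u$ as the coordinate. Equation (\ref{Mag})
then says that $\bx=\bv$ satisfies
\begin{equation}\label{L}
(2k+\partial_t)\,\bx_k=(2k-2-\partial_t)\,\bx_{k-1}.
\end{equation}
Conversely, any function of $u$ satisfying (\ref{L}) solves (\ref{Mag}),
also at the zeros of $f$. A dot will denote $\partial_t$.

\section{General shape invariant potentials and magnetic fields}

\subsection{Construction of the solutions}

The linear equation (\ref{L}) has two symmetries. The first is
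$\vartheta=-\partial_t$. The second is the half step $\xi$ defined by
\begin{equation}\label{xi}
(\xi\bx)_{k\pm1/2}=u^{-1}\left(k\pm\tfrac12\vartheta\right)\bx_k .
\end{equation}
This gives two expressions for $(\xi\bx)_{k-1/2}$, and (\ref{L}) is the
statement that they agree. Substitution shows that $\xi\bx$ again solves
(\ref{L}), with the values of $k$ shifted by $\frac12$, and that
\begin{equation}\label{alg}
\vartheta\xi=\xi(\vartheta+1),\qquad
(\xi^2\bx)_k=u^{-2}\left(k^2-\tfrac14\vartheta^2\right)\bx_k .
\end{equation}
The map $\xi$ is invertible. Indeed, if $\bx$ is a solution and
$\by_k=u(\bx_{k-1/2}+\bx_{k+1/2})/2k$, then (\ref{L}) gives
$\dot\by_k=u(\bx_{k-1/2}-\bx_{k+1/2})$. Hence $\by$ is the unique solution
with $\xi\by=\bx$.

The simplest solutions of (\ref{L}) are
\begin{equation}
\phi_s=g_s(k)\,u^{-s},\qquad
g_s(k)=\frac{\Gamma(k+s/2)}{\Gamma(k+1-s/2)} .
\end{equation}
They obey $\vartheta\phi_s=s\phi_s$ and $\xi\phi_s=\phi_{s+1}$. To combine
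them so that (\ref{Scal}) also holds, we choose the following constant
data:
\begin{itemize}
\item[(i)] an orthogonal splitting $\R^3={\cal N}_+\oplus{\cal N}_-$, with
projectors $\Pi_\pm$ (either subspace may be zero);
\item[(ii)] real antisymmetric matrices $\Theta$ and $\Lambda$ with
$\Theta\Pi_\pm=\Pi_\pm\Theta$ and $\Lambda\Pi_\pm=\Pi_\mp\Lambda$;
\item[(iii)] vectors $\bb_0,\bb_2\in{\cal N}_+$ and $\bb_1\in{\cal N}_-$.
\end{itemize}
Let $\tau$ and $c$ be the operator norms of $\Theta$ and $\Lambda$. Define
matrices $C_n$ by
\begin{equation}\label{Cn}
C_0=1,\qquad nC_n+2[\Theta,C_n]=2C_{n-1}\Lambda ,
\end{equation}
and put
\begin{gather}
U_k=\sum_{n\ge0}g_{n+2\Theta}(k)\,u^{-n-2\Theta}\,C_n,\qquad
Y=\xi U,\qquad Z=\xi^2U, \label{U}\\
\bv_k=U_k\bb_0+Y_k\bb_1+Z_k\bb_2 . \label{v}
\end{gather}
The map $C\mapsto[\Theta,C]$ is antisymmetric for the Hilbert--Schmidt
product. Therefore (\ref{Cn}) has a unique solution, and
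$\|C_n\|\le\sqrt3\,(2c)^n/n!$. Since $g_{s+2}=(k^2-s^2/4)g_s$, the series
converge for $u>c$. Their sums are analytic in $u$ and in $k>0$, and $Y$ and
$Z$ remain analytic for $k>-\frac12$. Each term solves (\ref{L}), so
(\ref{v}) satisfies (\ref{Mag}).

It remains to compute $|\bv_k|^2$. From (\ref{Cn}) and (\ref{alg}) we have
\begin{equation}\label{dU}
\vartheta U=2U\Theta+2Y\Lambda,\qquad \vartheta Y=Y(1+2\Theta)+2Z\Lambda .
\end{equation}
Inserting this in (\ref{xi}) and in $u^2Z=(k^2-\vartheta^2/4)U$ gives
\begin{gather}
uY_{k\pm1/2}=U_k(k\pm\Theta)\pm Y_k\Lambda, \label{shift}\\
ZR^2=UKK^T-YM, \label{Z}
\end{gather}
where
\begin{equation}
K=k+\Theta,\qquad R^2=u^2+\Lambda^2,\qquad
M=\Lambda\Theta+\Theta\Lambda+\tfrac12\Lambda .
\end{equation}
For $u>c$ the matrix $R^2$ is positive, and $R$ denotes its positive root.
Eliminating $Z$ from (\ref{dU}) and using $\vartheta R=-u^2R^{-1}$, we find
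\[
\vartheta(YR)=2Y(u^2\Theta-\Lambda\Theta\Lambda)R^{-1}+2UKK^T\Lambda R^{-1}.
\]
Consequently the matrix $F_k=U_kK\Pi_++Y_kR\Pi_-$ satisfies
\begin{gather}
\vartheta F_k=2F_k\Omega_k, \label{dF}\\
\Omega_k=(\Theta+R^{-1}\Lambda K)\Pi_+
+\left[R^{-1}(u^2\Theta-\Lambda\Theta\Lambda)R^{-1}
+K^T\Lambda R^{-1}\right]\Pi_- . \label{Om}
\end{gather}
The matrix $\Omega_k$ is antisymmetric, so $F_kF_k^T$ does not depend on
$u$. For large $u$,
\[
F_k=u^{-2\Theta}\left[\frac{\Gamma(k+1+\Theta)}{\Gamma(k+1-\Theta)}\Pi_+
+\frac{\Gamma(k+\frac12+\Theta)}{\Gamma(k+\frac12-\Theta)}\Pi_-\right]
+O(u^{-1}),
\]
and the leading term is a rotation. Thus $F_k$ is a rotation for all $u>c$.
By (\ref{Z}),
\begin{equation}\label{a}
\bv_k=F_k{\bf a}_k,\qquad
{\bf a}_k=\left(K^{-1}\bb_0+K^TR^{-2}\bb_2\right)
+R^{-1}\left(\bb_1-MR^{-2}\bb_2\right).
\end{equation}
The first bracket lies in ${\cal N}_+$. The rest lies in ${\cal N}_-$ and
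does not contain $k$. Hence
\[
|\bv_k|^2=|K^{-1}\bb_0|^2+k^2|R^{-2}\bb_2|^2+(\mbox{a function of $u$ alone}).
\]
It follows that (\ref{Scal}) holds if and only if
\begin{equation}\label{ode}
u''/u+|R^{-2}\bb_2|^2=\nu
\end{equation}
with a constant $\nu$. This is solved by a quadrature, since it implies
$u'^2=\nu u^2+\bb_2\cdot R^{-2}\bb_2+{\rm const}$.

Write $\Theta\bx=\boldsymbol\theta\times\bx$, so that
$|\boldsymbol\theta|=\tau$. Let $\beta$ be the component of $\bb_0$ along
$\boldsymbol\theta$ and $\lambda$ the length of its transverse part; if
$\tau=0$ any axis may be used. Then
\begin{equation}\label{Phi}
\epsilon_k=\Phi(k)-\Phi(k-1),\qquad
\Phi(k)=\nu k^2+\frac{\beta^2}{k^2}+\frac{\lambda^2}{k^2+\tau^2}.
\end{equation}
We have proved the first half of our main result.

\medskip\noindent{\bf Result 1.} {\it For any data {\rm(i)--(iii)} and any
solution $u>c$ of {\rm(\ref{ode})}, the functions $f=u'/u$ and
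{\rm(\ref{v})} satisfy {\rm(\ref{Scal})} and {\rm(\ref{Mag})} for all real
$k>1$, with $\epsilon_k$ given by {\rm(\ref{Phi})}. Conversely, suppose that
smooth $f$ and $\bv_k$ satisfy {\rm(\ref{Scal})} and {\rm(\ref{Mag})} for
$k=k_0+1,k_0+2,\dots$, with $k_0>0$, on an open interval where $f\ne0$. Then
on this interval they have the above form for $k=k_0,k_0+1,\dots$.}

\subsection{Completeness of the solutions}

We now prove the converse. The plan is to apply $\xi$ and $\vartheta$
repeatedly to a given solution and to recover the data (i)--(iii) from the
space so generated.

Let ${\cal S}_+$ be the space of smooth $\R^3$-valued solutions of (\ref{L})
defined for large $k\in k_0+\mathbb Z$, and let ${\cal S}_-$ be the same for
$k\in k_0+\frac12+\mathbb Z$. Solutions that agree for large $k$ are
identified. We work in ${\cal S}_+\oplus{\cal S}_-$ and call an element
{\it pure} if it belongs to one of the summands. If $\bx$ and $\by$ lie in
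the same summand and $P_j=(\xi\bx)_j\cdot(\xi\by)_j$, then (\ref{xi}) and
(\ref{alg}) give
\begin{align}
P_{k+1/2}-P_{k-1/2}&=-ku^{-2}\,\partial_t(\bx_k\cdot\by_k), \label{I1}\\
\tfrac12(P_{k+1/2}+P_{k-1/2})
&=u^{-2}\left(k^2\bx_k\cdot\by_k+\tfrac14\dot\bx_k\cdot\dot\by_k\right)
\nonumber\\
&=(\xi^2\bx)_k\cdot\by_k+\tfrac14u^{-2}\,\partial_t(\dot\bx_k\cdot\by_k).
\label{I2}
\end{align}
Below, an {\it even polynomial} is a polynomial in $k^2$ whose coefficients
are smooth functions of $t$.

\medskip\noindent{\bf Step 1: polynomial products.}
Summing (\ref{Scal}) over $k$ shows that $\partial_t|\bv_k|^2$ is an even
polynomial of degree at most 2 in $k$. The central difference maps even
polynomials onto odd ones. So by (\ref{I1}), $|\xi\bv|^2$ is an even
polynomial of degree at most 4.

In the same way, if $|\bx|^2$ is an even polynomial then so is $|\xi\bx|^2$,
and by (\ref{I2}) so is $|\dot\bx|^2$. By the Leibniz rule each product
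$\partial_t^a\bx\cdot\partial_t^b\bx$ is a linear combination of derivatives
of the squares $|\partial_t^m\bx|^2$. It is therefore an even polynomial too.

Let ${\cal M}$ be the real span of $\xi^m\vartheta^n\bv$ with $m\ge1$,
$n\ge0$. It is invariant under $\xi$ and $\vartheta$. By (\ref{alg}), a pure
element of ${\cal M}$ is a combination of the derivatives of $\xi\bv$, or of
$\xi^2\bv$, with even polynomials as coefficients. Hence the scalar product
of any two elements of ${\cal M}\cap{\cal S}_\pm$ is an even polynomial.

\medskip\noindent{\bf Step 2: a finite basis.}
We say that a nonzero pure element $\bx$ has {\it weight} $w$ if
\begin{equation}\label{wt}
|\bx_k|^2=\ell(t)\,k^{2w-2}+\mbox{lower powers},\qquad \ell\not\equiv0 .
\end{equation}
On ${\cal M}$ we have $w\ge1$. By (\ref{I1}), $|\xi\bx|^2$ has degree at most
$2w$, and its coefficient of $k^{2w}$ is $-w^{-1}d\ell/d(u^2)$. By
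(\ref{I2}) this coefficient is at least $u^{-2}\ell$. So $\xi$ raises the
weight by exactly one.

Iterating, we get $(-d/d(u^2))^n\ell\ge0$ for all $n$. By Bernstein's theorem
\cite{Wid}, a smooth function with this property on an open interval is
analytic there. Since $\ell$ is also nonnegative, nonincreasing in $u^2$ and
not identically zero, it has no zeros.

Let ${\cal L}^\pm_w$ be the space of elements of ${\cal M}\cap{\cal S}_\pm$
of weight at most $w$, modulo those of smaller weight. At any fixed $t$ the
coefficient of $k^{2w-2}$ in $\bx_k\cdot\by_k$ is now a positive definite
scalar product on ${\cal L}^\pm_w$. Take orthonormal systems $\{\bx\}$ in
${\cal L}^+_w$ and $\{\by\}$ in ${\cal L}^+_{w+1}$. A mixed product
$\bx_k\cdot\by_k$ is $O(k^{2w-1})$ and even, hence $O(k^{2w-2})$. So the Gram
matrix of the vectors $k^{1-w}\bx_k$ and $k^{-w}\by_k$ of $\R^3$ tends to the
unit matrix, and there are at most three of them.

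As $\xi$ maps ${\cal L}^\pm_w$ injectively into ${\cal L}^\mp_{w+1}$, the
number $\dim{\cal L}^+_w+\dim{\cal L}^-_w$ is nondecreasing in $w$ and at
most 3. Let $r$ be its final value. Representatives of bases of the
quotients ${\cal L}^\pm_w/\xi{\cal L}^\mp_{w-1}$ give $r$ pure elements whose
multiples by powers of $\xi$ form a basis of every ${\cal L}_w^\pm$. These
elements are a basis of ${\cal M}$ over $\R[\xi]$. They are also a basis over
$\R[\xi,\xi^{-1}]$ of
\[
{\cal E}=\bigcup_{m\ge0}\xi^{-m}{\cal M},
\]
which contains $\bv$ and is invariant under $\vartheta$.

\medskip\noindent{\bf Step 3: expansions at large $k$.}
Let $\bx\in\xi^{-2m-2}{\cal M}$ be pure. The quotient
$\xi^{-2m-2}{\cal M}/{\cal M}$ is finite dimensional and $\vartheta$ acts on
it. So $p(\vartheta^2)\bx\in{\cal M}$ for some nonzero real polynomial $p$.
Now use $\vartheta^2\bx=4k^2\bx-4u^2\xi^2\bx$ repeatedly. It shows that
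$p(4k^2)\bx$ is a combination of elements of $\xi^{-2m}{\cal M}$ with
coefficients polynomial in $k^2$ and $u^2$.

By induction on $m$, every scalar product in ${\cal E}\cap{\cal S}_\pm$ is an
even polynomial divided by a polynomial in $k^2$ with constant coefficients.
It thus has an expansion in descending powers of $k^2$ which may be
differentiated in $t$. Formula (\ref{wt}) then defines an integer weight on
${\cal E}$.

On ${\cal E}$ too, $\xi$ raises the weight by exactly one. By (\ref{I2}) it
raises it by at least one. By (\ref{I1}) it raises it by at most one, except
possibly when $w\le-1$ and $\xi\bx$ has weight 1. In that case
$\bx=O(k^{-2})$ and $\xi^2\bx=O(k)$, so $\ddot\bx=O(k)$ by (\ref{alg}). Then
$|\dot\bx|^2=\frac12\partial_t^2|\bx|^2-\bx\cdot\ddot\bx\to0$, and
(\ref{I2}) gives $\xi\bx\to0$, a contradiction. It also follows from
(\ref{I2}) that $\vartheta$ raises the weight by at most one.

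\medskip\noindent{\bf Step 4: an invariant form.}
Let $\langle\bx,\by\rangle$ be the coefficient of $k^{-2}$ in
$\bx_k\cdot\by_k$, and declare ${\cal E}\cap{\cal S}_+$ and
${\cal E}\cap{\cal S}_-$ orthogonal. The left side of (\ref{I1}) has no term
in $k^{-1}$. Hence $\langle\bx,\by\rangle$ is independent of $t$, and
$\vartheta$ is antisymmetric for this form. The coefficient of $k^{-2}$ in
(\ref{I2}) now gives
$\langle\xi\bx,\xi\by\rangle=\langle\xi^2\bx,\by\rangle$, so $\xi$ is
symmetric. Using the letter $\xi$ also as a variable, define
\begin{equation}
G(\bx,\by)=\sum_{m\in\mathbb Z}\langle\xi^{-m}\bx,\by\rangle\,\xi^m .
\end{equation}
The terms with $m$ greater than the sum of the weights vanish by step 3. For
$\bx,\by\in{\cal M}$ the terms with $m\le0$ vanish by step 1. Thus $G$ is a
symmetric bilinear form over $\R[\xi,\xi^{-1}]$, with values in this ring.
The commutation rule in (\ref{alg}) gives
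\begin{equation}\label{dG}
\xi\frac{d}{d\xi}G(\bx,\by)=G(\vartheta\bx,\by)+G(\bx,\vartheta\by).
\end{equation}
For pure elements $G$ is even or odd in $\xi$, according as they lie in the
same or in different summands. If $\bx$ has weight $w$, then $G(\bx,\bx)$ has
degree $2w$ and positive leading coefficient
$\langle\xi^{-w}\bx,\xi^{-w}\bx\rangle$.

\medskip\noindent{\bf Step 5: an orthonormal basis.}
We adapt the usual reduction of quadratic forms over a polynomial ring
(compare Harder's theorem \cite{Lam}). Consider pure bases
$\be_1,\dots,\be_r$ of ${\cal E}$ whose Gram matrix $G(\be_a,\be_b)$ is
polynomial in $\xi$. The basis of step 2 is one of them. Their weights $w_a$
are nonnegative. Let $\Delta(\xi)$ be the Gram determinant. We use two
operations.

(a) The coefficients of $\xi^{w_a+w_b}$ in $G(\be_a,\be_b)$ form the positive
semidefinite matrix $\langle\xi^{-w_a}\be_a,\xi^{-w_b}\be_b\rangle$. If it is
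singular, some pure real combination $\bx$ of the $\xi^{-w_a}\be_a$ has
negative weight. Among the $\be_a$ that occur in $\bx$ take one of largest
weight, say $\be_b$, and replace it by $\xi^{w_b}\bx$. This lowers
$\sum w_a$ and multiplies $\Delta$ by a nonzero constant. After finitely
many steps the matrix is positive definite. Then $\Delta\neq0$ and
$\deg\Delta=2\sum w_a$.

(b) If $\Delta(0)=0$, there is a nonzero pure real combination $\bx$ of the
$\be_a$ such that all $G(\bx,\be_a)$ are divisible by $\xi$. Being even,
$G(\bx,\bx)$ is divisible by $\xi^2$. Replace one of the $\be_a$ occurring
in $\bx$ by $\xi^{-1}\bx$. The Gram matrix stays polynomial and $\deg\Delta$
drops by two.

Write $\vartheta\be_b=\sum_a\be_aX_{ab}(\xi)$, where the $X_{ab}$ are Laurent
polynomials. By (\ref{dG}), $\xi\,d\Delta/d\xi=2({\rm tr}X)\Delta$, so
$\Delta$ has no complex zeros other than $\xi=0$. Repeating (b) therefore
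makes $\Delta$ constant, and applying (a) afterwards gives $w_a=0$ for all
$a$. The Gram matrix is then constant and positive definite, and we may
assume that $G(\be_a,\be_b)=\delta_{ab}$.

In this basis $X$ is antisymmetric by (\ref{dG}), and it has degree at most
one by step 3. It has no pole at $\xi=0$. Indeed, a nonzero real
antisymmetric matrix is not nilpotent, so a pole of $X$ would give poles of
unbounded order in the coordinates of the elements $\vartheta^n\be_a$. But
these all lie in a single finitely generated $\R[\xi]$-module
$\xi^{-m}{\cal M}$. Hence
\begin{equation}\label{X}
X=2\Theta+2\xi\Lambda
\end{equation}
with constant antisymmetric $\Theta$ and $\Lambda$. Split
$\R^r={\cal N}_+\oplus{\cal N}_-$ according to whether $\be_a$ lies in
${\cal S}_+$ or ${\cal S}_-$. Since $\vartheta$ preserves these spaces and
$\xi$ interchanges them, (ii) holds.

Next write $\bv=\sum_a\be_ab_a(\xi)$. Then
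$\sum_ab_a^2=\xi^{-2}G(\xi\bv,\xi\bv)$, which by steps 1 and 4 is a
polynomial of degree at most 4. The $b_a$ have real coefficients, so they
are the components of a polynomial $\bb_0+\xi\bb_1+\xi^2\bb_2$. Since
$\bv\in{\cal S}_+$, condition (iii) holds.

\medskip\noindent{\bf Step 6: identification.}
For large $k$ of either lattice, let $\hat U_k$, $\hat Y_k$, $\hat Z_k$ be
the $3\times r$ matrices whose $a$th columns are $(\be_a)_k$,
$(\xi\be_a)_k$, $(\xi^2\be_a)_k$. A column is set to zero if that element
lives on the other lattice. By (\ref{X}) these matrices satisfy
(\ref{dU})--(\ref{Z}). Put $\Pi=\Pi_\pm$ on the lattice of ${\cal S}_\pm$.
As $k\to\infty$,
\[
k^2\hat U^T\hat U\to\Pi,\qquad \hat U^T\hat Y=O(k^{-2}),\qquad
\hat Y^T\hat Y\to L(1-\Pi),\qquad \hat U^T\hat Z\to L\Pi ,
\]
where $L(t)$ is block diagonal and positive semidefinite. The second relation
uses evenness, the third defines $L$, and the fourth follows from the last
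form of (\ref{I2}).

Multiplying (\ref{Z}) on the left by $\hat U^T$ and taking the limit on both
lattices gives $LR^2=1$. Hence $R^2>0$, which means $u>c$. Moreover
$\hat F_k=\hat U_kK+\hat Y_kR$ satisfies $\hat F_k^T\hat F_k\to1$.

The construction of section 3.1 applies in $\R^r$ and gives orthogonal
matrices $F_k$. (On the lattice of ${\cal S}_-$ we interchange $\Pi_+$ and
$\Pi_-$ in $F_k$.) Both $\hat F_k$ and $F_k$ solve (\ref{dF}), so
$\hat F_k=O_kF_k$ with $O_k$ independent of $t$. The two relations
(\ref{shift}) determine $Y_{k+1/2}$, and then $U_{k+1/2}$, from $U_k$ and
$Y_k$ by right multiplications. These are the same with and without hats, so
$O_k=O$ is independent of $k$. Letting $k\to\infty$ gives $O^TO=1$.

We use the isometry $O$ to carry the data into $\R^3$. If $r<3$ we add the
orthogonal complement to ${\cal N}_+$, with $\Theta=\Lambda=0$ on it. Then
(\ref{v}) holds for all large $k$, and (\ref{Scal}) implies (\ref{ode}).

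Finally we descend to $k_0$. Let $\bar\bv_k$ denote the right side of
(\ref{v}), and suppose that $\bv_{k+1}=\bar\bv_{k+1}$ with $k\ge k_0$. By
(\ref{L}), $\bv_k=\bar\bv_k+u^{2k}{\bf d}$ with a constant vector ${\bf d}$.
By (\ref{Scal}), $u^{4k}|{\bf d}|^2+2u^{2k}{\bf d}\cdot\bar\bv_k$ is constant
on an interval, and by analyticity for all $u>c$. Since $k>0$ and
$\bar\bv_k$ is bounded as $u\to\infty$, we get ${\bf d}=0$. This completes
the proof of Result 1.

\subsection{Examples}

{\bf Case 1}: $\Theta=\Lambda=0$. Here
\begin{equation}\label{old}
\bv_k=\frac{\bb_0}{k}+\frac{\bb_1}{u}+\frac{k\,\bb_2}{u^2},\qquad
\bb_1\perp\bb_0,\bb_2 .
\end{equation}
Substituting the ansatz (\ref{NK}) in (\ref{L}) produces exactly these three
terms. So this case contains all the solutions of \cite{NK1,NK2} with scalar
part $kf(z)$. The model of \cite{TR} is $u=\cosh z$, $\bb_2=0$.

\medskip\noindent{\bf Case 2}: $\Lambda=0$, $\Theta\neq0$. Each series
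reduces to one term:
\begin{equation}
\bv_k=u^{-2\Theta}\left[g_{2\Theta}(k)\,\bb_0+g_{1+2\Theta}(k)\frac{\bb_1}{u}
+g_{2+2\Theta}(k)\frac{\bb_2}{u^2}\right].
\end{equation}
Take for instance ${\cal N}_+=\R^3$, $\boldsymbol\theta=(0,0,\tau)$,
$\bb_0=(\lambda,0,\beta)$, $\bb_2=0$ and $u=\cosh z$. Then
\begin{equation}
\bv_k=\left(\lambda_k\cos\alpha,\ \lambda_k\sin\alpha,\ \beta/k\right),\qquad
\lambda_k=\frac{\lambda}{\sqrt{k^2+\tau^2}},
\end{equation}
with $\alpha=\arg g_{2i\tau}(k)-2\tau\ln\cosh z$. The Hamiltonian is
\begin{equation}\label{helix}
H_-(k)=-\frac{d^2}{dz^2}-\frac{k(k+1)}{\cosh^2z}
+2\tanh z\left[\lambda(\sigma_1\cos\varphi+\sigma_2\sin\varphi)
+\beta\sigma_3\right]+\Phi(k),
\end{equation}
where $\varphi=\alpha+\arctan(\tau/k)$. Its magnetic field winds on a cone,
and for $\beta\lambda\tau\ne0$ it does not lie in a plane. When
$\lambda\tau\neq0$ the factorisation energy $\epsilon_k$ has poles at
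nonreal $k$. This is impossible for any superpotential of the form
(\ref{NK}), so these chains lie outside that class.

The zero modes of (\ref{helix}) can be written explicitly. Put
$\psi=(\cosh z)^{-k}e^{-i\alpha\sigma_3/2}\chi$ and
$s=\beta/k+i\tau\tanh z$. Then $A_k^-\psi=0$ becomes
$\chi'=-(s\sigma_3+\lambda_k\sigma_1)\chi$. For $\lambda\neq0$ this is
equivalent to
\[
\chi_1''=(s^2-s'+\lambda_k^2)\chi_1,\qquad
\chi_2=-(\chi_1'+s\chi_1)/\lambda_k .
\]
The first equation is a Rosen--Morse equation with complex parameters. With
$x=(1-\tanh z)/2$ and
\begin{equation}\label{rho}
\rho^2=\left(\frac\beta k+i\tau\right)^2+\frac{\lambda^2}{k^2+\tau^2}
\end{equation}
it is solved by
\begin{equation}
\chi_1=x^{\rho/2}(1-x)^{\bar\rho/2}\,
{}_2F_1({\rm Re}\,\rho-i\tau,\ {\rm Re}\,\rho+1+i\tau;\ 1+\rho;\ x).
\end{equation}
The two signs of $\rho$ give independent solutions whenever $\rho$ is not an
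integer, and in particular when $\beta\tau\neq0$.

\medskip\noindent{\bf Case 3}: $\Theta=0$, $\Lambda\ne0$. Let ${\cal N}_-$ be
the second axis, $\Lambda\bx=(0,0,c)\times\bx$, $\bb_0=(\lambda,0,\beta)$,
$\bb_1=(0,\mu,0)$ and $\bb_2=0$. By (\ref{dF}), $F_k$ is the rotation about
the third axis through the angle $2k\arcsin(c/u)$. The components of $\bv_k$
are therefore
\begin{equation}
v_1+iv_2=\left(\frac\lambda k+\frac{i\mu}{\sqrt{u^2-c^2}}\right)
e^{2ik\arcsin(c/u)},\qquad v_3=\frac\beta k .
\end{equation}
For $u=\cosh z$ and $0<c<1$ this is a deformation of the model of
\cite{TR}, in which the total winding angle grows with $k$.

\medskip\noindent{\bf Case 4}: $\Theta\ne0$, $\Lambda\neq0$. By (ii), one of
the spaces ${\cal N}_\pm$ is the axis of $\Theta$, and the axis of $\Lambda$
is perpendicular to it. There are thus two families, with
$\dim{\cal N}_+=1$ and $\dim{\cal N}_+=2$. The field is given by the series
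(\ref{U}), and $\Phi$ by (\ref{Phi}) with $\lambda=0$ in the first family and
$\beta=0$ in the second.

\section{Energy levels and their degeneracy}

Shape invariance suggests the levels of a Hamiltonian. It does not by itself
show that they are normalisable or that there are no others. We now settle
both points for $f=\tanh z$, in all four cases at once.

For $u=\cosh z$, equation (\ref{ode}) forces $\bb_2=0$ and $\nu=1$. The
condition $u>c$ for $z\neq0$ gives $c\le1$. We leave aside the borderline
value and take $c<1$, so that the fields are smooth and bounded on the whole
line. We have
\begin{equation}\label{dPhi}
\Phi'(k)=2k\left[1-\frac{\beta^2}{k^4}-\frac{\lambda^2}{(k^2+\tau^2)^2}\right].
\end{equation}
Let $k_*$ be the positive zero of the bracket, or $k_*=0$ if it has none.
Then $\Phi'>0$ for $k>k_*$, and $\Phi$ attains its infimum $\Phi_*$ over
$k>0$ as $k\to k_*$.

Consider first the zero modes. Write
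$\Omega_k\bx=\boldsymbol\omega_k\times\bx$ and rotate the spinor by the
$SU(2)$ matrix that corresponds to $F_k$. By (\ref{dF}) this replaces $d/dz$
by $d/dz+if\boldsymbol\omega_k\cdot\bs$. The equation $A^-_k\psi=0$ becomes
\[
\chi'=-\left[kf+({\bf a}_k+if\boldsymbol\omega_k)\cdot\bs\right]\chi .
\]
As $z\to\pm\infty$ the bracket tends to
$\pm k+(K^{-1}\bb_0\pm i\boldsymbol\theta)\cdot\bs$. Its limiting eigenvalues
are $k\pm\rho$ at $+\infty$ and $-k\pm\bar\rho$ at $-\infty$, with $\rho$
given by (\ref{rho}). Separating the real and imaginary parts of (\ref{rho})
gives the identity
\begin{equation}
\left[k^2-({\rm Re}\,\rho)^2\right]\left[k^2+({\rm Im}\,\rho)^2\right]
=\tfrac12k(k^2+\tau^2)\,\Phi'(k).
\end{equation}
So for $k>k_*$ we have $|{\rm Re}\,\rho|<k$, and all solutions of
$A_k^-\psi=0$ decay exponentially at both ends. If $A_k^+\eta=0$, then
$\eta^\dagger\psi$ is constant for each such $\psi$. Hence no nonzero $\eta$
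is square integrable.

For a closed densely defined operator $A$, the operators $A^\dagger A$ and
$AA^\dagger$ are unitarily equivalent on the orthogonal complements of their
kernels \cite{Dei}. For $j>-\frac12$ put
\[
h_j=-\frac{d^2}{dz^2}+\left(\tfrac14-j^2\right)\sech^2z+|R^{-1}\bb_1|^2
+2\sinh z\;(\xi\bv)_j\cdot\bs .
\]
By (\ref{xi}) and (\ref{a}), $h_{k\mp1/2}=H_\pm(k)-\Phi(k)$ for every $k>0$.
We conclude that
\begin{equation}\label{step}
h_{k+1/2}\ \simeq\ \left(-\Phi(k)\,1_2\right)\oplus h_{k-1/2},\qquad k>k_* ,
\end{equation}
where $1_2$ is the $2\times2$ unit matrix.

It remains to study $h_j$ with $|j-k_*|\le\frac12$, where this descent stops.
Let a tilde denote the interchange of $\Pi_+$ and $\Pi_-$. Formula (\ref{a}),
applied to $\xi\bv=Y\bb_0+Z\bb_1$, gives
\[
(\xi\bv)_j=\tilde F_j\tilde{\bf a}_j,\qquad
\tilde{\bf a}_j=(j-\Theta)R^{-2}\bb_1+R^{-1}(\bb_0-MR^{-2}\bb_1).
\]
By (\ref{shift}), $\tilde F_j$ is analytic for $j>-\frac12$, so this formula,
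equation (\ref{dF}) and the orthogonality of $\tilde F_j$ extend to that
range. After the corresponding spin rotation the quadratic form of $h_j$ is
\begin{multline}\label{form}
q_j[\chi]=\int\Big\{\left|\chi'+if\,\tilde{\boldsymbol\omega}_j\cdot\bs\,\chi\right|^2\\
+\chi^\dagger\left[\left(\tfrac14-j^2\right)\sech^2z+|R^{-1}\bb_1|^2
+2\sinh z\;\tilde{\bf a}_j\cdot\bs\right]\chi\Big\}\,dz .
\end{multline}
Its domain does not depend on $j$. The vector $\tilde{\bf a}_j$ is affine in
$j$, and by (\ref{Om}) we have $\tilde\Omega_j=\tilde\Omega_0+j\Lambda R^{-1}$.
So $q_j[\chi]$ is a quadratic polynomial in $j$. Its leading coefficient is
\[
\int\left(\frac{c^2\tanh^2z}{\cosh^2z-c^2}-\frac1{\cosh^2z}\right)|\chi|^2dz
=\int\frac{(c^2-1)\,|\chi|^2}{\cosh^2z-c^2}\,dz\le0 ,
\]
and therefore $q_j$ is concave in $j$. Since $H_\pm(k)\ge0$, we have
$q_{k\pm1/2}[\chi]\ge-\Phi(k)\|\chi\|^2$ for all $k>0$. Letting $k\to k_*$
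and using concavity, we obtain
\begin{equation}\label{low}
h_j\ge-\Phi_*\qquad\mbox{for } k_*-\tfrac12<j\le k_*+\tfrac12 .
\end{equation}

Finally, as $z\to+\infty$ the coefficients in (\ref{form}) tend to constants.
The limiting operator has the symbol
$(p+\boldsymbol\theta\cdot\bs)^2+2\bb_0\cdot\bs$, whose lower eigenvalue is
\[
p^2+\tau^2-2\sqrt{(p\tau+\beta)^2+\lambda^2}.
\]
If $k_*>0$, this equals $-\Phi_*$ at $p=\beta\tau/k_*^2$, by (\ref{dPhi}). If
$k_*=0$, then $\beta=0$ and $\lambda\le\tau^2$, and the value $-\Phi_*$ is
taken at $p^2=\tau^2-\lambda^2/\tau^2$ (at $p=0$ when $\tau=0$). The
eigenvalue is continuous in $p$ and unbounded above. Wave packets far to the
right therefore show that $[-\Phi_*,\infty)$ lies in the spectrum of $h_j$.
Combining this with (\ref{step}) and (\ref{low}) gives the following result.

\medskip\noindent{\bf Result 2.} {\it Let $f=\tanh z$, $c<1$ and
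$\gamma>k_*$. The spectrum of $H_-(\gamma)$ consists of the half line
$[\Phi(\gamma)-\Phi_*,\infty)$ and, below it, exactly the levels
\begin{multline}\label{En}
E_n=\gamma^2-(\gamma-n)^2
+\beta^2\left[\frac1{\gamma^2}-\frac1{(\gamma-n)^2}\right]\\
+\lambda^2\left[\frac1{\gamma^2+\tau^2}-\frac1{(\gamma-n)^2+\tau^2}\right],
\qquad 0\le n<\gamma-k_* .
\end{multline}
Each level has multiplicity two. Its eigenfunctions are
$A^+_\gamma A^+_{\gamma-1}\cdots A^+_{\gamma-n+1}\psi$, where $\psi$ is any
solution of $A^-_{\gamma-n}\psi=0$.}

\medskip
For $\tau=0$ we have $k_*=|\bb_0|^{1/2}$, and (\ref{En}) reduces to the
levels of \cite{TR}. The levels do not depend on $\bb_1$ or $\Lambda$, which
thus generate isospectral deformations.

In \cite{TR} the double degeneracy was traced to two symmetries, parity times
$\sigma_2$ and complex conjugation. Both use the fact that the field there
lies in a plane, and they are lost for a Hamiltonian such as (\ref{helix}).
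Their product survives. Since $V_\pm$ is even in $z$ and ${\bf B}_\pm$ is
odd, $H_\pm$ commutes with the antiunitary map
$\psi(z)\mapsto i\sigma_2\psi^*(-z)$, whose square is $-1$. The degeneracy is
therefore of Kramers type.

\section{Conclusions}

We have solved the shape invariance conditions for a spin $\frac12$ particle
with scalar superpotential $kf(z)$ without any ansatz for the vector part.
The solutions classified earlier are the special case $\Theta=\Lambda=0$. The
matrix $\Theta$ winds the field through an angle proportional to $\ln u$ and
changes the formula for the levels. The matrix $\Lambda$ winds it through an
angle that grows with $k$ and leaves the levels unchanged. For $f=\tanh z$
we found the entire spectrum and the multiplicities of the levels below the
continuum.

In sections 3.1 and 3.2 the dimension three plays no role beyond bounding
$r$. Result 1 therefore remains true when the Pauli matrices are replaced by
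any finite number of anticommuting Hermitian involutions, with
$\Phi(k)=\nu k^2+\bb_0\cdot(k^2-\Theta^2)^{-1}\bb_0$. This allows arbitrarily
many terms $\lambda_i^2/(k^2+\tau_i^2)$.

Two questions are not answered here. For singular $f$, such as $1/z$ or
$\cot z$, Result 1 applies, but the spectrum also depends on boundary
conditions that we have not examined. Scalar parts $kf(z)+f_0(z)$ with $f_0$
not proportional to $f$, which occur among the other eight families of
\cite{NK2}, are not covered by our classification.

\end{document}
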